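\documentclass[a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\sN}{\mathcal{N}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\wsN}{\widetilde{\sN}}
\newcommand{\wrho}{\widetilde{\rho}_{\partial}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bbr}{\bar{\mathbf{r}}}
\newcommand{\del}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GTOP}{\mathrm{G}/\mathrm{TOP}}
\newcommand{\Gsign}{\textup{G-sign}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Ind}{Ind}

\title[Higher simple structure sets of lens spaces]{A short calculation of the higher simple structure sets of lens spaces with fundamental group $\ZZ/2^K$}
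\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Balko, Macko, Niepel and Rusin which determines the simple structure set of the product of a disk and a fake lens space with fundamental group of order $2^K$. The calculation of Macko and Wegner on which the original proof rests is replaced by a division by one polynomial, and the suspension construction is not needed.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is Theorem~\ref{thm:main}, which describes the topological structure groups $\sS^s_\del(L\times D^m)$, $m\geq 1$, of a fake lens space $L$ with fundamental group $G=\ZZ/N$, $N=2^K$. It is due to Balko, Macko, Niepel and Rusin \cite{BMNR1}. For $m=0$ the corresponding problem had been solved by Wall for $N$ odd \cite[14E]{Wall}, by L\'opez de Medrano \cite{LdM} and Wall \cite[14D]{Wall} for $N=2$, and by Macko and Wegner for $N=2^K$ \cite{MW1} and then for all $N$ \cite{MW2}. For $m\geq 1$, Madsen and Rothenberg \cite{MR} had treated $N$ odd and $N=2$. The later extension to all $N$ in \cite{BMNR2} takes Theorem~\ref{thm:main} as an input, and we know of no proof of this theorem other than the original one.

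We keep the framework of \cite{Wall}, \cite{MW1} and \cite{BMNR1}. The surgery exact sequence leaves an extension problem, the $\rho$-invariant turns it into the problem of finding the kernel of a homomorphism $[\wrho]$ on normal invariants, and $[\wrho]$ is evaluated by comparison with a complex projective space. Within this framework we simplify three steps.

The most important one is the algebra. In \cite{BMNR1} the kernel is obtained by quoting the main calculation of \cite[Section 5]{MW1}. We show that division by a single polynomial with constant term $1$ gives coordinates $b_i\in\ZZ/N$ in which the kernel is defined by the equations $4^ib_i=0$. This takes Lemma~\ref{lem:P} and Proposition~\ref{prop:algebra}, about a page in all.

The second step is the formula for $[\wrho]$. In \cite{BMNR1} it comes from an analysis of Hirzebruch classes and an induction using the suspension maps of \cite{MR}. We read it off from a geometric series, except on one normal invariant carried by a circle. For that one we use that $\ZZ/N$ becomes divisible by $4$ inside $\ZZ/4N$. Thirdly, a map of odd degree reduces every fake lens space to the standard one, so that the other homotopy types need no separate calculation.

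We quote general surgery theory, the $L$-groups of cyclic groups, and the basic properties of the $\rho$-invariant, including the Atiyah--Singer formula for circle bundles. No result of \cite{BMNR1}, \cite{BMNR2}, \cite{MW1} or \cite{MW2} is used.

Section~\ref{sec:results} states the theorem and Section~\ref{sec:surgery} lists what we need from surgery theory. Sections~\ref{sec:cp} and~\ref{sec:lens} apply it to complex projective spaces and to lens spaces, which settles the case of odd $m$. Section~\ref{sec:rho} computes $[\wrho]$. Section~\ref{sec:calc} finds its kernel and completes the proof, and Section~\ref{sec:final} contains two remarks.

\section{Results}\label{sec:results}

Throughout, $G=\ZZ/N$ with $N=2^K$ and $K\geq 1$, and $L$ is a \emph{fake lens space} of dimension $2d-1\geq 3$, that is, the quotient of $S^{2d-1}$ by a free topological action of $G$. For $k\geq 0$ we use the following table, in which the sign is $(-1)^{d+k}$.
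\[
\begin{array}{|c|c|c|c|c|c|}
\hline
(d,k) & \pm & L_{2k}(\ZZ) & c_N & c_2 & c_2^{\mathrm{odd}}\\ \hline
(2e,2l) & + & \ZZ & e-1 & e-1 & e\\
(2e,2l+1) & - & \ZZ/2 & e & e-1 & e-1\\
(2e+1,2l) & - & \ZZ & e & e & e\\
(2e+1,2l+1) & + & \ZZ/2 & e & e-1 & e\\ \hline
\end{array}
\]

\begin{thm}[{\cite[Theorem 1.1]{BMNR1}}]\label{thm:main}
Let $T'_N=\bigoplus_{i=1}^{c_N}\ZZ/2^{\min\{2i,K\}}$. There are isomorphisms
\begin{align*}
(\wrho,\bbr_0,\bbr,\br)\colon \sS^s_\del(L\times D^{2k})&\xrightarrow{\ \cong\ } F^\pm\oplus L_{2k}(\ZZ)\oplus T'_N\oplus(\ZZ/2)^{c_2} && (k\geq 1),\\
\br\colon \sS^s_\del(L\times D^{2k+1})&\xrightarrow{\ \cong\ }(\ZZ/2)^{c_2^{\mathrm{odd}}} && (k\geq 0),
\end{align*}
with the following properties.
\begin{enumerate}
\item The map $\wrho$ is the reduced $\rho$-invariant. Its image $F^\pm$ is free abelian, of rank $N/2$ for the sign $+$ and of rank $N/2-1$ for the sign $-$.
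\item The components of $\br$ are splitting invariants $\bt_{4i-2}$.
\item The maps $\bbr$ and $\bbr_0$ are derived from the splitting invariants $\bt_{4i}$ and $\bt_{2k}$ respectively.
\end{enumerate}
\end{thm}

As in \cite{BMNR1}, the splitting invariants $\bt_j$ for a lens space are the cohomological components of the normal invariant, see \eqref{eq:t}. Statement (3) is made precise at the end of Section~\ref{sec:calc}. For odd disks the invariant $\bbr$ has no components, so we have left it out.

\section{Higher structure sets and the surgery exact sequence}\label{sec:surgery}

Manifolds are compact, oriented and topological, normal maps have degree one, and the symbol $\equiv$ means congruence modulo $4$.

Let $X$ be a closed connected manifold with finite fundamental group $\pi$, let $m\geq 1$, and suppose $n=\dim X+m\geq 4$. An element of $\sS^s_\del(X\times D^m)$ is represented by a simple homotopy equivalence $h\colon M\to X\times D^m$ which is a homeomorphism on the boundary. Gluing a copy of $X\times D^m$ to the source and to the target gives a simple homotopy equivalence of closed manifolds $M(h)\to X\times S^m$. The surgery exact sequence
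\begin{multline}\label{eq:ses}
\sN_\del(X\times D^{m+1})\xrightarrow{\theta}L^s_{n+1}(\ZZ\pi)\xrightarrow{\del}\sS^s_\del(X\times D^m)\\
\xrightarrow{\eta}\sN_\del(X\times D^m)\xrightarrow{\theta}L^s_n(\ZZ\pi)
\end{multline}
is an exact sequence of abelian groups, the sum being given by stacking \cite[Chapter 10]{Wall}, \cite{KS}. It holds for $n=4$ because $\pi$ is finite \cite[Chapter 11]{FQ}.

We have $\sN_\del(X\times D^m)=[X_+\wedge S^m,\GTOP]$. For $j\geq1$ the surgery obstruction identifies $\pi_j(\GTOP)$ with $L_j(\ZZ)$, which is $\ZZ,0,\ZZ/2,0$ for $j\equiv 0,1,2,3$. At the prime $2$ the space $\GTOP$ is a product of Eilenberg--MacLane spaces \cite{MM}. This gives an isomorphism, natural in $X$,
\begin{equation}\label{eq:t}
(\bt_j)_j\colon \sN_\del(X\times D^m)_{(2)}\xrightarrow{\ \cong\ }\bigoplus_{j}H^{j-m}(X;L_j(\ZZ)_{(2)}),
\end{equation}
in which $\bt_m$ is the surgery obstruction along $\{\mathrm{pt}\}\times D^m$.

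For $n\geq 5$ the sequence \eqref{eq:ses} is isomorphic to Ranicki's algebraic surgery exact sequence \cite[Chapter 18]{Ran}. The latter is covariantly functorial for all continuous maps, and in it the normal invariants appear as the generalized homology groups $H_*(X;\mathbf{L}_\bullet\langle1\rangle)$.

Two kinds of normal invariants will be used explicitly. First, collapsing onto a top cell gives a map $L_n(\ZZ)=\pi_n(\GTOP)\to\sN_\del(X\times D^m)$, whose composite with $\theta$ is the inclusion of the summand $L_n(\ZZ)$ of $L^s_n(\ZZ\pi)$. We call its values the \emph{top cell classes}.

Secondly, let $n\geq 5$ be odd and let $\mu\colon E\to S^{n-1}$ be the normal map which generates $\pi_{n-1}(\GTOP)$. Thus $E$ is the Milnor manifold, of signature $8$, if $n\equiv 1$, and the Kervaire manifold if $n\equiv 3$. Let $C$ be a circle with a neighborhood $C\times D^{n-1}$ in the interior of an $n$-manifold $Y$. Replacing this neighborhood by $C\times(D^{n-1}\# E)$ gives a normal map $Y_C\to Y$, classified by the composite
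\begin{equation}\label{eq:circle}
Y/\del Y\to C_+\wedge S^{n-1}\to S^{n-1}\to\GTOP .
\end{equation}
The product of $C$ with the trace of the connected sum, taken in the source and in the target, is a bordism of normal maps over $B\pi_1(Y)$:
\begin{equation}\label{eq:trace}
(Y_C\to Y)\ \sim\ \id_Y\sqcup(\id_C\times\mu).
\end{equation}

\section{The surgery exact sequence for a complex projective space}\label{sec:cp}

From now on $n=2d-1+m$. In this section $m\geq2$ is even and $B=\CC P^{d-1}\times D^m$, a manifold of dimension $n-1$. For even $j$ with $m\leq j\leq n-1$, let $\bs_j\colon\sN_\del(B)\to L_j(\ZZ)$ be the surgery obstruction of the restriction to $\CC P^{(j-m)/2}\times D^m$. As in \cite[14C]{Wall}, these homomorphisms give an isomorphism
\begin{equation}\label{eq:s}
(\bs_j)_j\colon\sN_\del(B)\xrightarrow{\ \cong\ }\bigoplus_{m\leq j\leq n-1}L_j(\ZZ).
\end{equation}
Indeed, the odd homotopy groups of $\GTOP$ vanish, so restriction to $\CC P^{d-2}\times D^m$ is onto. Its kernel consists of the top cell classes, on which $\bs_{n-1}=\theta$ is an isomorphism, and \eqref{eq:s} follows by induction on $d$. By \eqref{eq:ses}, every class with $\bs_{n-1}=0$ is represented by a homotopy equivalence.

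\begin{lem}\label{lem:tanh}
Let $h\colon Q\to B$ represent an element of $\sS^s_\del(B)$. Let $x\in H^2(Q(h))$ be the pullback of the hyperplane class and let $\ell$ denote the total Hirzebruch class. Put $\sigma_i=\bs_{n-1-2i}(\eta(h))$ if $0\leq i\leq d-1$ and $n-1-2i\equiv 0$, and $\sigma_i=0$ otherwise. Then for all $i\geq0$
\[
\big\langle \tanh^i(x)\,\ell(Q(h)),[Q(h)]\big\rangle=8\sigma_i .
\]
\end{lem}

\begin{proof}
For $i\geq d$ we have $x^i=0$. For $i<d$ consider the transverse preimage of $\CC P^{d-1-i}\times S^m$ in $Q(h)$. It has dimension $n-1-2i$, it is dual to $x^i$, and its normal bundle has Hirzebruch class $(x/\tanh x)^i$. So the left hand side is its signature. Since $\CC P^{d-1-i}\times S^m$ has signature zero, this equals $8\sigma_i$.
\end{proof}

\section{The surgery exact sequence for a lens space}\label{sec:lens}

Regard $G$ as a subgroup of $S^1$ and let $\chi$ be the character given by the inclusion. Let
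\[
R=\ZZ[\chi]/(1+\chi+\dots+\chi^{N-1})
\]
be the complex representation ring of $G$ modulo the regular representation. Put $\QQ R=\QQ\otimes R$ and $R^\pm=\{z\pm\bar z\mid z\in R\}$. The elements $\chi^j$ with $|j|<N/2$ form a basis of $R$. Hence $R^-$ is the $(-1)$-eigenspace of conjugation and has rank $N/2-1$. The group $R^+$ has rank $N/2$ and consists of those elements of the $(+1)$-eigenspace whose value at $\chi=-1$ is even.

\begin{thm}[\cite{WallVI}, \cite{HT}]\label{thm:L}
Let $G$ be a nontrivial cyclic $2$-group.
\begin{enumerate}
\item The $G$-signature $L^s_{2i}(\ZZ G)\to R$ has kernel $L_{2i}(\ZZ)$ and image $4R^{(-1)^i}$.
\item If $j\equiv 1$, then $L^s_j(\ZZ G)=0$.
\item If $j\equiv 3$, then $L^s_j(\ZZ G)=\ZZ/2$, detected by the codimension one Arf invariant. It is generated by the obstruction of the product of the Kervaire map with a circle which generates $G$.
\end{enumerate}
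\end{thm}

We abbreviate $\sS=\sS^s_\del(L\times D^m)$, $\sN=\sN_\del(L\times D^m)$ and $\wsN=\ker\theta=\eta(\sS)$. For even $m$ we choose a circle $C$ in $Y=L\times D^m$ which generates $G$, and we denote by $\omega\in\sN$ the class of $Y_C\to Y$. Put
\[
J_4=\{j\equiv0\mid m<j<n\},\qquad J_2=\{j\equiv 2\mid m\leq j<n-1\}.
\]
Writing $j=2k+2i$ and counting the admissible $i$, we find $|J_4|=c_N$ and $|J_2\smallsetminus\{m\}|=c_2$ for $m=2k$, and $|J_2|=c_2^{\mathrm{odd}}$ for $m=2k+1$.

\begin{prop}\label{prop:N}
Let $V=\bigoplus_{j\in J_2}\ZZ/2$.
\begin{enumerate}
\item If $m$ is even, the $\bt_j$ identify $\wsN$ with $H\oplus V$. Here $H=\bigoplus_{j\in J_4}\ZZ/N$ if $m\equiv 2$, and $H$ has a further summand $\ZZ$, with coordinate $\bt_m$, if $m\equiv0$.
\item If $m$ is odd, then $(\bt_j\circ\eta)_{j\in J_2}\colon\sS\to V$ is an isomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
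For $0<i<2d-1$ the group $H^i(L;\ZZ)$ is $\ZZ/N$ if $i$ is even and $0$ if $i$ is odd, while $H^i(L;\ZZ/2)=\ZZ/2$.

(1) We have $\sN=L_m(\ZZ)\oplus[L\wedge S^m,\GTOP]$. By the Atiyah--Hirzebruch spectral sequence the second summand is a finite $2$-group, so it is computed by \eqref{eq:t}. If $n\equiv1$, then $\theta=0$ and we are done. If $n\equiv 3$, then $\sN$ is the sum of $H\oplus V$ and one more $\ZZ/2$, with coordinate $\bt_{n-1}$. By \eqref{eq:circle} this $\ZZ/2$ is generated by $\omega$. By \eqref{eq:trace} and Theorem~\ref{thm:L}(3) we have $\theta(\omega)\neq0$. Hence $\sN=\wsN\oplus\langle\omega\rangle$, and $\wsN$ projects isomorphically onto $H\oplus V$.

(2) Part (1), applied to $m+1$, shows that $\theta$ maps onto $L^s_{n+1}(\ZZ G)$. So $\eta\colon\sS\to\wsN$ is an isomorphism. By the spectral sequence, the quotient of $\sN$ by the top cell classes is a finite $2$-group, and \eqref{eq:t} identifies it with $V$. As $L^s_n(\ZZ G)/L_n(\ZZ)$ is torsion free, $\theta$ takes values in $L_n(\ZZ)$. Its kernel is therefore a complement to the top cell classes.
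\end{proof}

For the rest of the paper $m=2k\geq2$ and $\pm$ is the sign $(-1)^{d+k}$. Let $L_0=S^{2d-1}/G$ be the standard lens space, for which $G\subset S^1$ acts by scalar multiplication.

\begin{lem}\label{lem:odd}
The sequences \eqref{eq:ses} for $L$ and for $L_0$ become isomorphic after localization at $2$.
\end{lem}

\begin{proof}
The maps $L\to BG$ and $L_0\to BG$ have homotopy fiber $S^{2d-1}$. By obstruction theory the first one lifts to a map $\phi\colon L\to L_0$, which induces the identity of $G$. Both maps to $BG$ are isomorphisms on homology below degree $2d-1$ and are onto $H_{2d-1}(BG)=\ZZ/N$. Hence $\phi$ has odd degree and is an isomorphism on $H_*(-;\ZZ_{(2)})$, and therefore on $H_*(-;\mathbf{L}_\bullet\langle1\rangle)_{(2)}$. Now apply the five lemma to the induced map of algebraic surgery exact sequences.
\end{proof}

Let $p\colon L_0\times D^m\to B$ be the bundle projection with fiber $S^1/G$. A homotopy equivalence $h\colon Q\to B$ is simple, as $B$ is simply connected. Its pullback $p^!h$ is again a simple homotopy equivalence, and $\eta(p^!h)=p^*\eta(h)$. In terms of \eqref{eq:s}, put
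\[
A_4=\bigoplus_{j\in J_4}\ZZ,\qquad A_2=\bigoplus_{j\in J_2}\ZZ/2,\qquad A=A_4\oplus A_2\subset\sN_\del(B).
\]

\begin{lem}\label{lem:A}
For $L=L_0$ the map $p^*$ induces an isomorphism $A/NA\cong\Tors\wsN$.
\end{lem}

\begin{proof}
The map $p^*$ is the identity on the summand $L_m(\ZZ)$ which comes from $S^m$. In even degrees $0<i<2d-1$, the map $H^i(\CC P^{d-1})\to H^i(L_0)$ is reduction modulo $N$ with integral coefficients and an isomorphism with coefficients $\ZZ/2$. Let $A'\subset\sN_\del(B)$ be the subgroup of classes for which $\bs_m$ has finite order. By the naturality of \eqref{eq:t}, $p^*$ induces an isomorphism $A'/NA'\cong\Tors\sN$.

If $n\equiv1$, then $A=A'$ and $\wsN=\sN$. If $n\equiv3$, then $A'=A\oplus\ZZ/2$ and $\Tors\wsN$ has index $2$ in $\Tors\sN$. Moreover $p^*A\subset\wsN$, because $\bs_{n-1}$ vanishes on $A$. The claim follows by comparing orders.
\end{proof}

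\section{The $\rho$-invariant}\label{sec:rho}

\subsection{Definition and properties}

For an even-dimensional manifold $W$ with a map to $BG$, let $\Gsign(W)\in R$ be the class of the $G$-signature of the induced cover. If $Y$ is a closed odd-dimensional manifold over $BG$, then some positive multiple $rY$ bounds such a $W$, and
\[
\rho(Y)=\tfrac1r\,\Gsign(W)\in\QQ R
\]
is independent of the choices \cite[Section 7]{AS}, \cite[14B]{Wall}. We use four properties. The first three are immediate from the definition, and for the fourth see \cite[13B]{Wall} and \cite{Pet}.
\begin{enumerate}
\item[(R1)] $\rho(\del W)=\Gsign(W)$. In particular $\rho$ modulo $R$ is a bordism invariant.
\item[(R2)] $\rho(Y\times E)=\sign(E)\,\rho(Y)$ if $E$ is closed and simply connected and $\dim E\equiv0$.
\item[(R3)] If $G\subset G'$ and $Y$ is regarded as a manifold over $BG'$, then $\rho(Y)$ is replaced by $\Ind_G^{G'}\rho(Y)$.
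\item[(R4)] Let $W\to Z$ be a normal map of $(n+1)$-manifolds over $BG$ which is a simple homotopy equivalence on the boundary. Then $\rho(\del W)-\rho(\del Z)$ is the $G$-signature of its surgery obstruction, and so lies in $4R^\pm$.
\end{enumerate}
Note that $\rho(L\times S^m)=0$, since the intersection form of $S^{2d-1}\times D^{m+1}$ vanishes. The \emph{reduced $\rho$-invariant}
\[
\wrho\colon\sS\to\QQ R^\pm,\qquad \wrho(h)=\rho(M(h)),
\]
goes back to \cite[Section 3]{MR} and is a homomorphism \cite{CM}. We denote its image by $F^\pm$. The next lemma is the reduction used in \cite{MW1} and \cite{BMNR1}.

\begin{lem}\label{lem:ladder}
The group $F^\pm$ is free abelian of the same rank as $R^\pm$, and $\wrho$ induces a homomorphism $[\wrho]\colon\wsN\to\QQ R^\pm/4R^\pm$. Let $\bar T=\ker[\wrho]$. Then $\eta$ maps $\ker\wrho$ isomorphically onto $\bar T$, and $\eta(\Tors\sS)=\Tors\bar T$.
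\end{lem}

\begin{proof}
By (R4), the composite $\wrho\circ\del$ is the $G$-signature. Its kernel $L_{n+1}(\ZZ)$ is killed by $\del$, because of the top cell classes. Hence $\wrho$ maps $\ker\eta$ isomorphically onto $4R^\pm$. This defines $[\wrho]$ and gives $\ker\wrho\cong\bar T$. The group $\sS$ is an extension of $\wsN$ by $4R^\pm$, so $F^\pm$ is a finitely generated subgroup of $\QQ R^\pm$ containing $4R^\pm$. Finally, $\Tors\sS\subset\ker\wrho$.
\end{proof}

\subsection{The formula of Wall}

The element $1-\chi$ is invertible in $\QQ R$, and we put
\[
f=\frac{1+\chi}{1-\chi}.
\]
Let $S\to Z$ be a principal $S^1$-bundle with Euler class $x$ over a closed even-dimensional manifold, and suppose that its disk bundle has signature zero. The Atiyah--Singer formula \cite[(7.9)]{AS}, valid for topological manifolds by \cite[14B]{Wall}, then reads
\begin{equation}\label{eq:AS}
\rho(S/G)\doteq\Big\langle\frac{1+\chi\exp(2x)}{1-\chi\exp(2x)}\,\ell(Z),[Z]\Big\rangle .
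\end{equation}
Here $\doteq$ means equality up to a sign, which depends on conventions and will play no role. For $Z$ a point we get $\rho(S^1/G)\doteq f$.

The following formula is \cite[Theorem 5.5]{BMNR1}, restricted to $G$; it extends \cite[Theorem 14C.4]{Wall}. The proof uses the classical device of expanding in powers of $\tanh x$, compare \cite{HZ}.

\begin{prop}\label{prop:wall}
In the notation of Lemma~\ref{lem:tanh} we have
\[
\wrho(p^!h)\doteq 8(f^2-1)\sum_{i\geq1}\sigma_if^{i-1}.
\]
\end{prop}

\begin{proof}
The closed manifold associated with $p^!h$ is $S/G$, where $S\to Q(h)$ is the pullback of the Hopf bundle. Its disk bundle is homotopy equivalent, as a pair, to a product with $S^m$, so it has signature zero. With $u=\tanh x$ we have $\exp(2x)=(1+u)/(1-u)$, and therefore
\[
\frac{1+\chi\exp(2x)}{1-\chi\exp(2x)}=\frac{f-u}{1-fu}=f+(f^2-1)\sum_{i\geq1}f^{i-1}u^i .
\]
Insert this into \eqref{eq:AS} and apply Lemma~\ref{lem:tanh}. The first term does not contribute, since $\sigma_0=0$ for a homotopy equivalence.
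\end{proof}

\subsection{The class carried by a circle}

If $n\equiv1$, one basis element of $A_4$ is a top cell class, and Proposition~\ref{prop:wall} does not apply to it. Its image under $p^*$ is $\omega$, where we take $C$ to be a fiber of $p$. The value of $[\wrho]$ on this class was found in \cite{MW1} and \cite{BMNR1} by means of the suspension map. We obtain it by enlarging the group.

\begin{prop}\label{prop:circle}
If $n\equiv1$, then $[\wrho](\omega)=8\rho(C)$ modulo $4R^-$.
\end{prop}

\begin{proof}
Since $\QQ R^-\cap4R=4R^-$, we may compute in $\QQ R/4R$. Let $\Omega$ be the bordism group of normal maps $M\to Y$ of closed $n$-manifolds over $BG$, where a bordism may change both $M$ and $Y$. Let $\Omega^s\subset\Omega$ be the subgroup of classes which contain a simple homotopy equivalence. By (R4), evaluating $\rho(M)-\rho(Y)$ on such a representative defines a homomorphism
\[
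\psi\colon\Omega^s\to\QQ R/4R .
\]
By (R1), an arbitrary representative still computes $\psi$ modulo $R$.

Now let $C$ be any circle over $BG$. Embed it, over $BG$, in a closed $n$-manifold $Y$ with fundamental group $G$. As $L^s_n(\ZZ G)=0$, the class of $Y_C\to Y$ lies in $\Omega^s$. By \eqref{eq:trace} so does the class of $\id_C\times\mu$, and $\psi$ takes the same value on the two. For the circle which defines $\omega$, the choice $Y=L\times S^m$ shows that this value is $[\wrho](\omega)$. So it is enough to prove that
\[
\delta_G(C)=\psi(\id_C\times\mu)-8\rho(C)\in\QQ R/4R
\]
always vanishes.

Both terms are additive bordism invariants of $C$, the second one by (R1). Thus $\delta_G$ is a homomorphism on the oriented bordism group $\Omega_1(BG)=G$. Modulo $R$ the first term equals $\rho(C\times E)-\rho(C\times S^{n-1})$, which is $8\rho(C)$ by (R2). So $\delta_G$ takes values in $R/4R$, and in particular $4\delta_G=0$.

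All of this applies equally to $G'=\ZZ/4N$, which contains $G$ as the subgroup $4G'$. By (R3) we get
\[
\Ind_G^{G'}\circ\,\delta_G=\delta_{G'}|_{4G'}=0 .
\]
Induction sends distinct characters of $G$ to sums of disjoint sets of characters of $G'$, and it sends the regular representation to the regular representation. It is therefore split injective on $R$ and remains injective modulo $4$. Hence $\delta_G=0$.
\end{proof}

\section{Calculations}\label{sec:calc}

Let an indeterminate $w$ act on $\QQ R$ as multiplication by the unit $\chi-2+\chi^{-1}=(1-\chi)^2/\chi$, and put
\[
v=w/4,\qquad g_+=1,\quad g_-=\chi^{-1}-\chi,\qquad \lambda_+=2,\quad\lambda_-=1/2 .
\]
In $\QQ R$ we have $f^2-1=v^{-1}$ and $f=w^{-1}g_-$. Hence for $i\geq1$
\begin{equation}\label{eq:basis}
4\lambda_+v^{-i}g_+=8(f^2-1)^i,\qquad 4\lambda_-v^{-i}g_-=8f(f^2-1)^{i-1}.
\end{equation}
The values of $[\wrho]$ are thus naturally written in the variable $v$, while membership in $R$ is read off in the variable $w$. The factor $4$ between the two variables is the source of the orders $2^{2i}$ in Theorem~\ref{thm:main}.

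\begin{lem}\label{lem:P}
The $(\pm1)$-eigenspace of $R$ is $\ZZ[w]g_\pm$. The annihilator of $g_\pm$ in $\QQ[w,w^{-1}]$ is generated by a monic polynomial $P_\pm\in\ZZ[w]$ of the form
\[
P_\pm=\lambda_\pm N\,U_\pm\qquad\text{with}\qquad U_\pm\in1+v\,\ZZ[v].
\]
\end{lem}

\begin{proof}
The $(+1)$-eigenspace is spanned by $1$ and the elements $\chi^j+\chi^{-j}$, and the $(-1)$-eigenspace by the elements $\chi^{-j}-\chi^j$. These lie in $\ZZ[w]g_+$ and $\ZZ[w]g_-$ respectively, which gives the first claim.

Define $\tau_j\in1+v\,\ZZ[v]$ by the Chebyshev recursion $\tau_0=1+2v$, $\tau_{j+1}=2\tau_j^2-1$. Then $2\tau_j$ is a monic polynomial of degree $2^j$ in $\ZZ[w]$ which acts as $\chi^{2^j}+\chi^{-2^j}$. The polynomials
\[
P_-=\prod_{j=0}^{K-2}2\tau_j,\qquad P_+=(w+4)P_-=4(1+v)P_-
\]
have the required form; for $K=1$ the product is empty. Telescoping gives $P_-g_-=\chi^{-N/2}-\chi^{N/2}=0$. Since $w(w+4)$ acts as $g_-^2$, also $P_+g_+=0$. The degrees $N/2-1$ of $P_-$ and $N/2$ of $P_+$ equal the ranks of the eigenspaces, so these polynomials generate the annihilators.
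\end{proof}

We now drop the subscripts $\pm$, write $c=c_N$, and put $\Pi=\bigoplus_{i=1}^c\ZZ\,v^{-i}$. The \emph{principal part} of a Laurent series is the sum of its terms of negative degree.

\begin{prop}\label{prop:algebra}
For $a\in\Pi$ let $b=\sum_{i=1}^c b_iv^{-i}$ be the principal part of $a/U$ at $v=0$. Then $a\mapsto b$ is an automorphism of $\Pi$, and
\[
4\lambda ag\in4R^\pm\quad\Longleftrightarrow\quad N\text{ divides }4^ib_i\text{ for }i=1,\dots,c .
\]
\end{prop}

\begin{proof}
Since $1/U\in1+v\,\ZZ[[v]]$, the map $a\mapsto b$ is given by a triangular integer matrix with ones on the diagonal.

For the sign $+$, the value of $\lambda ag=2a$ at $\chi=-1$, where $v=-1$, is an even integer. So for both signs the condition on the left says that $\lambda ag$ lies in the eigenspace $\ZZ[w]g$. By Lemma~\ref{lem:P} this means that
\begin{equation}\label{eq:division}
\lambda a-Pq\in\ZZ[w]\qquad\text{for some }q\in\QQ[w,w^{-1}].
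\end{equation}
We have $\lambda a\in\ZZ[w^{-1}]$, because $v^{-1}=4w^{-1}$. As $P$ is monic, any $q$ in \eqref{eq:division} therefore has integer coefficients. For $q\in\ZZ[w,w^{-1}]$, the condition in \eqref{eq:division} only asks that $\lambda a-Pq$ have no pole at $0$. As $P(0)\neq0$, this holds exactly when $q$ and $\lambda a/P$ have the same principal part. So \eqref{eq:division} holds if and only if the principal part of $\lambda a/P=a/(NU)$ lies in $\ZZ[w^{-1}]$. That principal part is
\[
\frac bN=\sum_{i=1}^c\frac{4^ib_i}{N}\,w^{-i}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:T}
The group $\Tors\bar T$ is isomorphic to $T'_N\oplus V$, and it contains every element of order $2$ of $\wsN$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:ladder} this is a statement about the pair of finite $2$-groups $\eta(\Tors\sS)\subset\Tors\wsN$. By Lemma~\ref{lem:odd} we may therefore assume $L=L_0$. Then Lemma~\ref{lem:A} identifies $\Tors\wsN$ with $A_4/NA_4\oplus A_2$.

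By Proposition~\ref{prop:wall}, the homomorphism $[\wrho]\circ p^*$ vanishes on $A_2\cong V$. By Propositions~\ref{prop:wall} and~\ref{prop:circle}, its values on the $c$ basis elements of $A_4$ are, up to sign,
\begin{align*}
&8(f^2-1),\ 8(f^2-1)f^2,\ \dots,\ 8(f^2-1)f^{2c-2} &&\text{if } n\equiv3\ (\text{sign }+),\\
&8f,\ 8(f^2-1)f,\ \dots,\ 8(f^2-1)f^{2c-3} &&\text{if } n\equiv1\ (\text{sign }-).
\end{align*}
A triangular change of basis turns these into the elements \eqref{eq:basis} with $1\leq i\leq c$. It identifies $A_4$ with $\Pi$ in such a way that $[\wrho]\circ p^*$ becomes $a\mapsto4\lambda ag$. In the coordinates $b_i$ of Proposition~\ref{prop:algebra}, the kernel of $[\wrho]$ on $\Pi/N\Pi$ is
\[
\bigoplus_{i=1}^c\{b_i\in\ZZ/2^K\mid 4^ib_i=0\}\ \cong\ \bigoplus_{i=1}^c\ZZ/2^{\min\{2i,K\}}=T'_N .
\]
This subgroup contains all elements of order $2$ of $\Pi/N\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
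For odd disks the theorem is Proposition~\ref{prop:N}(2).

Let $m=2k$ and write $\wsN=H\oplus V$ as in Proposition~\ref{prop:N}(1). By Proposition~\ref{prop:T} we have $V\subset\bar T$. So $\bar T=\bar H\oplus V$ with $\bar H=\bar T\cap H$, and cancellation for finite abelian groups gives $\Tors\bar H\cong T'_N$. By Lemma~\ref{lem:ladder} the group $F^\pm$ is free of the stated rank, so we can choose a retraction $\kappa\colon\sS\to\ker\wrho$. Consider
\[
\big(\wrho,\ (\bt_j\circ\eta\circ\kappa)_{j\equiv0},\ (\bt_j\circ\eta)_{j\in J_2}\big)\colon\ \sS\longrightarrow F^\pm\oplus\bar H\oplus V .
\]
The first component is onto, and the other two map its kernel isomorphically onto $\bar T$. Hence this map is an isomorphism.

It remains to name the components. Let $\br$ consist of the $c_2$ invariants $\bt_j\circ\eta$ with $j\in J_2\smallsetminus\{2k\}$. If $k$ is odd, the remaining coordinate of $V$ gives $\bbr_0=\bt_{2k}\circ\eta$, and $\bbr$ is the component in the finite group $\bar H\cong T'_N$.

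Suppose that $k$ is even. The subgroup $\bar H$ has finite index in $H$, since the target of $[\wrho]$ is a torsion group. So $\bt_{2k}$ maps $\bar H$ onto $\nu\ZZ$ for some $\nu>0$, with kernel $\Tors\bar H$. Choose a splitting $\bar H\cong\ZZ\oplus T'_N$ whose first coordinate is $\bt_{2k}/\nu$, and let $\bbr_0$ and $\bbr$ be the two resulting components.
\end{proof}

\section{Final remarks}\label{sec:final}

Proposition~\ref{prop:algebra} gives a basis of the lattice of all $a\in\Pi$ with $4\lambda ag\in4R^\pm$ in closed form. Its $i$-th element is $2^{\max\{K-2i,0\}}$ times the principal part of $Uv^{-i}$, and this principal part is a monic polynomial in $f^2-1$. These polynomials take over the role of the polynomials $r^\pm_{i-1}$ constructed in \cite{MW1}. Unlike those, they depend on $K$, which does no harm here. The factors $1+\chi^{2^j}$ of $\chi^N-1$, which the polynomials $\tau_{j-1}$ encode, also underlie the calculations of Macko and Wegner. The saving comes from dividing by their product at once.

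As in \cite{BMNR1}, the invariant $\bbr$, and for even $k$ also $\bbr_0$, depends on a choice of splittings. We do not address the question, raised there, of describing $\bbr$ geometrically.

\end{document}
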